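# Limit laws and exact total variation rates for the least squares estimator of the complex fractional Ornstein–Uhlenbeck process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least squares estimator $\hat\gamma_T$ of the drift of the complex fractional Ornstein–Uhlenbeck process is defined for Hurst index $H\in(\frac14,1)$. It is known to be asymptotically normal for $H<\frac34$. We find its limit law in the remaining range. The argument of $\hat\gamma_T$ stays asymptotically normal at rate $\sqrt T$. The modulus converges more slowly, to an independent limit that is of Rosenblatt type for $H>\frac34$. For every $H\in(\frac14,1)$ we also expand the law of the estimator to first order in total variation. This gives the exact asymptotics, constant included, of its total variation and Kolmogorov distances to the limit.

## 1. Introduction

Let $\zeta=(B^1+iB^2)/\sqrt2$, where $B^1,B^2$ are independent fractional Brownian motions of index $H$. Consider
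$$dZ_t=-\gamma Z_t\,dt+\sqrt a\,d\zeta_t,\qquad Z_0=0,\qquad \gamma=\lambda-i\omega,\quad\lambda>0 .$$
The least squares estimator of Chen, Hu and Wang [1] is
$$\hat\gamma_T=\gamma-\frac{\sqrt a\,X_T}{\int_0^T|Z_t|^2dt},\qquad X_T=\int_0^T\bar Z_t\,\delta\zeta_t ,$$
where the integral is a Skorokhod integral. For $H\ne\frac12$, evaluating it from a path involves $\gamma$ itself (see [2]). We study the distribution of $\hat\gamma_T$ and do not address that issue.

### Previous results

* Chen, Hu and Wang [1] proved strong consistency and asymptotic normality for $\frac12\le H<\frac34$.
* Alazemi, Alsenafi, Chen and Zhou [2] extended both to $\frac14<H<\frac34$. They also showed that $X_T$ is not defined for $H\le\frac14$.
* Hu, Nualart and Zhou [3] proved strong consistency of least squares for general dissipative equations with $\frac14<H<1$.
* Chen, Chen and Liu [4] found the optimal order of Gaussian approximation, in total variation and other distances, for the normalised *numerator* $X_T$ in the central limit theorem of [1].
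* For the real process, the limit laws are in [5, 6], including a Rosenblatt limit for $H>\frac34$. Upper Kolmogorov bounds for $H\le\frac34$ are in [7, 8], and a two-sided bound for $H=\frac12$ is in [9]. Tudor and Yoshida [10] expanded the law of the real moment estimator for $\frac12<H<\frac34$. The threshold $H=\frac58$ appears in [7, 10].

### What is new

1. We obtain the limit law of $\hat\gamma_T$ for $\frac34\le H<1$, so all admissible $H$ are now covered. Its two coordinates converge at different speeds, which has no analogue for the real process.
2. For every $H\in(\frac14,1)$ we obtain the exact rate and constant of convergence for the *estimator itself*. This includes the non-Gaussian regime, where the rate changes at $H=\frac78$ if $\omega\ne0$, and at $H=\frac56$ if $\omega=0$.
3. The same proof gives exact rates for the real estimator of [5] for all $H\in(\frac14,1)$.

## 2. Results

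The ratio $\hat\gamma_T/\gamma$ does not depend on $a$. By self-similarity, replacing $(\gamma,T)$ by $(\gamma/|\gamma|,|\gamma|T)$ does not change its law as a process. We therefore assume
$$a=1,\qquad\gamma=e^{-i\theta},\quad|\theta|<\pi/2,\qquad\lambda=\cos\theta,\quad\omega=\sin\theta .$$
**For general $\gamma$, replace $T$ by $|\gamma|T$ in all normalisations and rates.** Throughout, $\frac14<H<1$ and $T\ge3$, and constants $C$ may depend on $H$ and $\theta$.

### Constants

Put
$$c=\frac{\Gamma(2H+1)\sin\pi H}{2\pi},\qquad m=\frac{\Gamma(2H+1)\cos((2H-1)\theta)}{2\cos\theta},$$
$$\beta=\frac{H(2H-1)}m,\qquad \nu=\frac{H^2(2H-1)}{m^2(4H-3)}\quad(H\neq\tfrac34),$$
$$f(x)=\frac{c|x|^{1-2H}}{|\gamma+ix|^2},\quad h_1(x)=\frac{(1-\omega x)f(x)}m,\quad h_2(x)=\frac{\lambda xf(x)}m,\quad \Sigma_{jk}=2\pi\int_{\mathbb R}h_jh_k\,dx .$$
The integral $\Sigma_{11}$ is finite only for $H<\frac34$. The integrals $\Sigma_{12}$ and $\Sigma_{22}$ converge for all $H\in(\frac14,1)$, because $h_2$ vanishes at frequency zero. Section 5 shows that
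$$\Sigma_{11},\ \Sigma_{22}=\kappa\Big[\frac{\cos((4H-2)\theta)}{\cos\theta}\pm(4H-2)\cos((3-4H)\theta)\Big],\qquad \Sigma_{12}=\kappa(4H-2)\sin((3-4H)\theta),\tag{1}$$
where the plus sign gives $\Sigma_{11}$ and
$$\kappa=-\frac{\cos^2\theta\,\sin^2\pi H}{\cos^2((2H-1)\theta)\,\cos2\pi H}.$$
At $H=\frac34$ the formulas for $\Sigma_{12},\Sigma_{22}$ are read as limits. In particular, $\Sigma_{12}=\theta\cos^2\theta/(\pi\cos^2(\theta/2))$ there. At $H=\frac12$, (1) gives the classical limiting covariance $\lambda\,\mathrm{Id}$ for $\sqrt T(\hat\gamma_T-\gamma)$. We do not use the constants printed in [1, 2].

For $\theta=0$ and $H\ge\frac34$, put
$$\tau=1+\frac{2\gamma_E+4\log2-3}{\pi}>0\quad(H=\tfrac34),\qquad \tau=(4H-1)\kappa<0\quad(H>\tfrac34),\tag{2}$$
where $\gamma_E$ is Euler's constant.

### The normalised error and its limit

Let
$$E_T=\Big(b_T\operatorname{Re}\big(1-\hat\gamma_T/\gamma\big),\ \sqrt T\operatorname{Im}\big(1-\hat\gamma_T/\gamma\big)\Big).$$
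The scale $b_T$ and the limit law $\mathcal L$ on $\mathbb R^2$ are as follows.

| Range | $b_T$ | $\mathcal L$ |
|---|---|---|
| $H<\frac34$ | $\sqrt T$ | $\mathcal N(0,\Sigma)$ |
| $H=\frac34$ | $\sqrt{T/\log T}$ | $\mathcal N(0,2\beta^2)\otimes\mathcal N(0,\Sigma_{22})$ |
| $H>\frac34$ | $T^{2-2H}$ | $\mathrm{Law}(\beta\mathcal R)\otimes\mathcal N(0,\Sigma_{22})$ |

Here $\mathcal R=\sum_k\mu_k^\circ(\mathbf e_k-1)$. The $\mathbf e_k$ are independent standard exponentials, and the $\mu_k^\circ$ are the eigenvalues of the kernel $|s-t|^{2H-2}$ on $L^2[0,1]$. Thus $\mathcal R$ is the average of two independent Rosenblatt variables.

We shall see that $\mathcal L$ has a Schwartz density $p(y)$, $y=(y_1,y_2)$. Define
$$q_1=-\frac{4\pi^2}3\int_{\mathbb R}\big(h_1(x)\partial_1+h_2(x)\partial_2\big)^3p\;dx+\operatorname{div}\big(y\,(y_1+y_2\tan\theta)\,p\big),$$
$$q_2=\frac\nu2\,\partial_1^2p,\qquad q_3=\Sigma_{12}\,\partial_1\partial_2p,\qquad q_4=\frac\tau2\,\partial_1^2p,\qquad q_5=\operatorname{div}(y\,y_1p).$$
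The rate $\delta_T$ and the correction $q$ are given by the next table.

| Frequency | Range | $\delta_T$ | $q$ |
|---|---|---|---|
| any | $\frac14<H<\frac58$ | $T^{-1/2}$ | $q_1$ |
| any | $\frac58<H<\frac34$ | $T^{4H-3}$ | $q_2$ |
| $\omega\ne0$ | $H=\frac34$ | $(\log T)^{-1/2}$ | $q_3$ |
| $\omega\ne0$ | $\frac34<H<\frac78$ | $T^{3/2-2H}$ | $q_3$ |
| $\omega\ne0$ | $\frac78<H<1$ | $T^{2H-2}$ | $q_5$ |
| $\omega=0$ | $H=\frac34$ | $(\log T)^{-1}$ | $q_4$ |
| $\omega=0$ | $\frac34<H<\frac56$ | $T^{3-4H}$ | $q_4$ |
| $\omega=0$ | $\frac56<H<1$ | $T^{2H-2}$ | $q_5$ |

Three boundary cases remain: $H=\frac58$; $H=\frac78$ with $\omega\neq0$; and $H=\frac56$ with $\omega=0$. In each, the two adjacent rates coincide and define $\delta_T$, and $q$ is the sum of the two adjacent corrections.

**Theorem 1.** *Let $H\in(\frac14,1)$ and $T\to\infty$.*

*(a) For the continuous version of $\hat\gamma_T$ and every $\epsilon>0$, $|E_T|=o(T^\epsilon)$ almost surely. In particular, $\hat\gamma_T\to\gamma$ almost surely.*

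*(b) Uniformly over Borel sets $B\subset\mathbb R^2$,*
$$\mathbb P(E_T\in B)=\int_B(p+\delta_Tq)\,dy+o(\delta_T).$$

*(c) The function $q$ is not identically zero, and*
$$\frac{d_{\rm TV}(E_T,\mathcal L)}{\delta_T}\to\frac12\|q\|_{L^1}>0,\qquad \frac{d_{\rm Kol}(E_T,\mathcal L)}{\delta_T}\to\sup_{z\in\mathbb R^2}\Big|\int_{y_1\le z_1,\,y_2\le z_2}q\,dy\Big|>0 .$$

Since $\hat\gamma_T/\gamma=1-E_{T,1}/b_T-iE_{T,2}/\sqrt T$, the theorem gives
$$\Big(b_T\big(1-|\hat\gamma_T/\gamma|\big),\ \sqrt T(\arg\gamma-\arg\hat\gamma_T)\Big)\Longrightarrow\mathcal L .$$
So the frequency-to-damping ratio $\omega/\lambda$ is recovered at rate $\sqrt T$, with a normal limit, for every admissible $H$.

**Theorem 2 (real process).** *Let $dY_t=-Y_tdt+dB^1_t$ with $Y_0=0$ and $H\in(\frac14,1)$. Let $\hat\lambda_T=1-\int_0^TY\delta B^1\big/\int_0^TY^2dt$. Then $b_T(1-\hat\lambda_T)$ converges in law. Its total variation and Kolmogorov distances to the limit are each asymptotic to a positive constant times the rate $\delta_T$ listed for $\omega=0$.*

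We write the numerator as a Gaussian quadratic form, expand its characteristic function, and then remove the denominator by a change of variables. The external tools are standard facts about Wiener chaos and compact operators, and the inequality (7) below.

## 3. Spectral representation

Write $\hat u(t)=\int e^{itx}u(x)\,dx$. Let $W$ be a circular complex isonormal process on $L^2(\mathbb R)$. We identify kernels with operators, write $u\otimes v$ for the kernel $u(x)\overline{v(y)}$, and write $\|\cdot\|_n$ for Schatten norms. Thus $\|\cdot\|_\infty$ is the operator norm.

Let $Q$ be the linear isometry from Hilbert–Schmidt operators into $L^2(\Omega)$ determined by
$$Q(u\otimes v)=W(u)\overline{W(v)}-\langle u,v\rangle .$$
Then $\overline{Q(K)}=Q(K^*)$. If $K$ is self-adjoint with eigenvalues $\mu_k$, then $Q(K)=\sum\mu_k(\mathbf e_k-1)$ with independent standard exponentials $\mathbf e_k$.

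Put
$$\rho(x)=\sqrt c\,|x|^{1/2-H},\qquad g(x)=\frac{\rho(x)}{\gamma+ix}.$$
Then $|g|^2=f$, and $\int f=m$ (see Section 5). The spectral representation of fractional Brownian motion lets us take $\int\phi\,d\zeta=W(\rho\hat\phi)$. Hence
$$Z_t=W(z_t),\qquad z_t(x)=g(x)(e^{itx}-e^{-\gamma t}).$$

As in [1, 2], $X_T$ is the $(1,1)$ Wiener–Itô integral of $e^{-\bar\gamma(t-s)}1_{\{0\le s\le t\le T\}}$. Transforming both variables gives
$$X_T=Q(k_T),\qquad k_T(x,y)=\int_0^T\rho(x)e^{itx}\,\overline{z_t(y)}\,dt .$$

Let $D_T(x)=\int_0^Te^{itx}dt$, and let $[u,v]$ denote the kernel $u(x)D_T(x-y)\overline{v(y)}$. Set
$$S=[g,g],\qquad J=[xg,g],\qquad A=\tfrac12(J+J^*).$$
Since $\rho=(\gamma+ix)g$,
$$k_T=\gamma S+iJ-g_T\otimes g,\qquad g_T(x)=\overline{g(x)}\,\big(1-e^{-(\bar\gamma-ix)T}\big).\tag{3}$$

Write $k_T/(\gamma m)=K_1+iK_2$ with $K_1,K_2$ self-adjoint. The kernel of $J-J^*$ is $-i(e^{iT(x-y)}-1)g(x)\overline{g(y)}$, which has trace norm at most $2m$. Also $i/\gamma=-\omega+i\lambda$. Therefore
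$$\|K_j-L_j\|_1\le C,\qquad\text{where}\quad L_1=\frac{S-\omega A}m,\quad L_2=\frac{\lambda A}m .\tag{4}$$
The normalised numerator is
$$N_T=\big(Q(M_1),Q(M_2)\big),\qquad M_1=\frac{b_T}TK_1,\quad M_2=\frac{K_2}{\sqrt T}.$$

For the denominator, note that $\rho e^{itx}=\partial_tz_t+\gamma z_t$. Hence $k_T+k_T^*=2\lambda\int_0^Tz_t\otimes z_t\,dt+z_T\otimes z_T$. Apply $Q$ and use $\|z_t\|^2=m+O(e^{-\lambda t})$ to get
$$\int_0^T|Z_t|^2dt=mT+\frac{\operatorname{Re}X_T}\lambda-\frac{|Z_T|^2}{2\lambda}+d_T,\tag{5}$$
with $d_T$ deterministic and bounded. Since $\operatorname{Re}X_T=\lambda\operatorname{Re}(X_T/\gamma)+\omega\operatorname{Im}(X_T/\gamma)$, we obtain the exact identity
$$E_T=\frac{N_T}{1+\ell_T(N_T)+\eta_T},\qquad \ell_T(y)=\frac{y_1}{b_T}+\frac{y_2\tan\theta}{\sqrt T},\qquad \eta_T=\frac{d_T-|Z_T|^2/(2\lambda)}{mT}.\tag{6}$$

## 4. Operator estimates

The kernel $D_T(x-y)/2\pi$ is the Fourier multiplier $\Pi_T$ by the indicator of an interval of length $T$. The Kato–Seiler–Simon inequality [11, Theorem 4.1] gives, for every $T>0$,
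$$\|u\Pi_T\|_n\le (T/2\pi)^{1/n}\|u\|_{L^n},\qquad 2\le n\le\infty .\tag{7}$$
Since $[u,v]=2\pi(u\Pi_T)(v\Pi_T)^*$, Hölder's inequality yields
$$\|[u,v]\|_n\le 2\pi\, T^{1/n}\|u\|_{L^{2n}}\|v\|_{L^{2n}},\qquad1\le n\le\infty.\tag{8}$$

**Lemma 3.**

*(i) $\|K_2\|_n\le CT^{1/n}$ for $n=2,3,\infty$.*

*(ii) $\|K_1\|_\infty\le C(1+T^{2H-1})$ and $\|K_1\|_3^3\le C(T\log T+T^{6H-3})$.*

*(iii) If $H\le\frac58$, then $\|K_1\|_3^3\le CT$ and $T^{-1}\operatorname{tr}(K_jK_kK_l)\to4\pi^2\int h_jh_kh_l$.*

*(iv) If $H>\frac34$, there is a self-adjoint $M^\circ$, with nonzero eigenvalues $\beta\mu^\circ_k$, such that $\|M_1-M^\circ\|_\infty\le CT^{1-2H}$. Infinitely many $\mu_k^\circ$ are positive.*

*Proof.* (i) Put $w=|x|^{1/2}g$ and $\tilde w=\operatorname{sgn}(x)w$, and write $J=[\tilde w,w]+J'$. We have
$$\big|x-\operatorname{sgn}(x)|xy|^{1/2}\big|\le\big||x|-|y|\big|\le|x-y| .$$
Therefore
$$|J'(x,y)|\le|e^{iT(x-y)}-1|\,|g(x)|\,|g(y)|,\qquad\text{so}\quad\|J'\|_2\le2m.\tag{9}$$
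Moreover $|w|^2\le C\min(1,|x|^{-2H})$, so $w\in L^4\cap L^\infty$ because $H>\frac14$. By (8), $\|J\|_n\le CT^{1/n}$. Now use (4).

(ii) Split $g$ at $|x|=1/T$. Apply (7) with exponent $2$ to the inner part and exponent $2n$ to the outer part:
$$\|S\|_n=2\pi\|g\Pi_T\|_{2n}^2\le C\Big(T\int_{|x|\le1/T}f\,dx+T^{1/n}\|f1_{|x|>1/T}\|_{L^n}\Big).$$
Insert $f\le C|x|^{1-2H}/(1+x^2)$, and use (4) and the bound on $J$. This proves (ii). For $H\le\frac58$ we have $f\in L^3$, which gives the first claim of (iii).

(iii) We use the density argument of Avram [12]. For $u_j,v_j\in L^6$ we claim that
$$T^{-1}\operatorname{tr}\big([u_1,v_1][u_2,v_2][u_3,v_3]\big)\to4\pi^2\int\prod_{j=1}^3u_j\bar v_j\,dx.\tag{10}$$
By (8), the left side is at most $C\prod\|u_j\|_{L^6}\|v_j\|_{L^6}$ in modulus. So it suffices to treat $u_j,v_j\in C_c^\infty$. Put $a_j=\bar v_ju_{j+1}$, with indices modulo 3. The left side equals
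$$T^{-1}\int_{[0,T]^3}\hat a_1(t_2-t_1)\hat a_2(t_3-t_2)\hat a_3(t_1-t_3)\,dt .$$
By dominated convergence this tends to $\iint\hat a_1(s)\hat a_2(t)\hat a_3(-s-t)\,ds\,dt=4\pi^2\int a_1a_2a_3$. This proves (10).

By (4) and (9), each $K_j$ is a linear combination of $[g,g]$, $[\tilde w,w]$ and $[w,\tilde w]$, up to a remainder of bounded Hilbert–Schmidt norm. By Hölder's inequality the remainders change the trace by $O(T^{2/3})$. Apply (10), noting that $g,w\in L^6$, $|g|^2=f$ and $\tilde w\bar w=xf$.

(iv) Expanding $(\gamma+ix)(\bar\gamma-iy)$ gives
$$[\rho,\rho]=S+i\bar\gamma J-i\gamma J^*+[xg,xg].$$
Here $xg$ is bounded and $\|J\|_\infty\le C$. Hence $\|K_1-[\rho,\rho]/m\|_\infty\le C$. Take $M^\circ=T^{1-2H}[\rho,\rho]/m$.

We have $[\rho,\rho]=VV^*$, where $V:L^2[0,T]\to L^2(\mathbb R)$ is the injective map $V\phi=\rho\hat\phi$. The operator $V^*V$ has kernel $H(2H-1)|s-t|^{2H-2}$. By scaling, its eigenvalues are $H(2H-1)T^{2H-1}\mu^\circ_k$. They are all positive, by injectivity. ∎

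## 5. Covariances

We first verify the constants. For $|s|<1$ and $\operatorname{Re}u>0$,
$$\int_0^\infty\frac{2u\,x^s}{u^2+x^2}\,dx=\frac{\pi u^s}{\cos(\pi s/2)} .$$
Partial fractions and differentiation in $u$ give, respectively,
$$\int_{\mathbb R}\frac{|x|^s\,dx}{|\gamma+ix|^2}=\frac{\pi\cos s\theta}{\cos\theta\cos(\pi s/2)},\qquad \int_{\mathbb R}\frac{|x|^s\,dx}{(\bar\gamma-ix)^2}=-\frac{\pi s\,\bar\gamma^{s-1}}{\cos(\pi s/2)}.\tag{11}$$
Taking $s=1-2H$ gives $\int f=m$. Next put
$$h=h_1+ih_2=\frac{\bar\gamma\rho^2}{m(\bar\gamma-ix)} .$$
For $H<\frac34$ and $s=2-4H$, (11) gives
$$2\pi\int|h|^2=\frac{2\kappa\cos s\theta}{\cos\theta},\qquad 2\pi\int h^2=-2\kappa s\,e^{i(s+1)\theta}.$$
This is (1) for $H<\frac34$. The integrals $\Sigma_{12}$ and $\Sigma_{22}$ are analytic in $H\in(\frac14,1)$, so their formulas hold on the whole interval.

**Lemma 4.** *Let $C_{jk}=\operatorname{tr}(K_jK_k)$ and $e_T=1+T^{2H-1}$. Then*
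$$C_{22}=\Sigma_{22}T+O(1),\qquad C_{12}=\Sigma_{12}T+O(e_T),$$
$$C_{11}=O(e_T)+\begin{cases}\Sigma_{11}T+\nu T^{4H-2},&H<\frac34,\\ 2\beta^2T\log T+\tau T,&H=\frac34,\\ \nu T^{4H-2}+\tau T,&H>\frac34.\end{cases}$$
*Here $\tau=\tau(H,\theta)$ is a constant, equal to (2) when $\theta=0$.*

*Proof. Step 1: reduction to one integral.* Write $h_j=\alpha_jf$ with $\alpha_j$ affine. The kernel of $L_j$ is $\alpha_j(\frac{x+y}2)S(x,y)$, and
$$\alpha_j(\tfrac{x+y}2)\alpha_k(\tfrac{x+y}2)=\tfrac12\big(\alpha_j(x)\alpha_k(y)+\alpha_j(y)\alpha_k(x)\big)+\tfrac14\alpha_j'\alpha_k'(x-y)^2 .$$
Put $r_j=\hat h_j$. Since $|xD_T(x)|\le2$ and $|D_T(x)|^2=\int(T-|t|)_+e^{itx}dt$,
$$\operatorname{tr}(L_jL_k)+O(1)=\iint|D_T(x-y)|^2h_j(x)h_k(y)\,dx\,dy=\int(T-|t|)_+\,r_j\bar r_k\,dt .$$
The last equality holds for integrable functions by Fubini's theorem, and extends by continuity to $h_j\in L^1+L^2$.

By (4), $C_{jk}-\operatorname{tr}(L_jL_k)=O(1+\|K_j\|_\infty+\|K_k\|_\infty)$. By Lemma 3 this is within the stated errors.

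*Step 2: decay of $r_j$.* Let $\sigma(t)=H\operatorname{sgn}(t)|t|^{2H-1}$. The distributional Fourier transform of $\rho^2$ is $(|t|^{2H}/2)''=\sigma'$. Use $(\bar\gamma-ix)^{-1}=\int_0^\infty e^{-\bar\gamma s+isx}ds$ and integrate by parts:
$$\hat h(t)=\frac{\bar\gamma^2}m\int_0^\infty e^{-\bar\gamma s}\big(\sigma(t+s)-\sigma(t)\big)\,ds .$$
For $|t|\le1$ this is $O(1+|t|^{2H-1})$, which is square integrable.

For $|t|\ge1$, use Taylor's formula on $s\le|t|/2$. The remaining part of the integral is exponentially small. We get $\hat h(t)=\beta|t|^{2H-2}+O(|t|^{2H-3})$. Now $2r_1(t)=\hat h(t)+\overline{\hat h(-t)}$ and $2ir_2(t)=\hat h(t)-\overline{\hat h(-t)}$. Hence
$$r_1(t)=\beta|t|^{2H-2}+O(|t|^{2H-3}),\qquad r_2(t)=O(|t|^{2H-3}),\qquad|t|\ge1 .\tag{12}$$
All these bounds are locally uniform in $H$.

*Step 3: integration.* For integrable $u$,
$$\int(T-|t|)_+u\,dt=T\int u\,dt-\int\min(|t|,T)\,u\,dt .$$
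The last integral is $O(1)$ if $u=O(|t|^{4H-6})$ at infinity, and $O(e_T)$ if $u=O(|t|^{4H-5})$.

Parseval's identity $\int\hat u\,\overline{\hat v}=2\pi\int u\bar v$ holds whenever $u\in L^1+L^2$ and $\hat v\in L^1\cap L^2$. Since $r_2\in L^1\cap L^2$, the formulas for $C_{22}$ and $C_{12}$ follow.

For $C_{11}$, take $u=|r_1|^2-\beta^2|t|^{4H-4}1_{|t|>1}$ and put $F(H)=\int u$. By (12) and dominated convergence, $F$ is finite and continuous on $(\frac14,1)$. Integrating the subtracted power explicitly gives
$$C_{11}=O(e_T)+\begin{cases}\nu T^{4H-2}+\big(F(H)+\frac{2\beta^2}{3-4H}\big)T,&H\ne\frac34,\\[2pt] 2\beta^2T\log T+\big(F(\frac34)-2\beta^2\big)T,&H=\frac34.\end{cases}$$
For $H<\frac34$ the coefficient of $T$ is $\int|r_1|^2=\Sigma_{11}$. For $H\ge\frac34$ we call it $\tau$.

*Step 4: the value of $\tau$ when $\theta=0$.* Let $H>\frac34$ and put $h_0=\rho^2/m=\pi^{-1}\sin(\pi H)|x|^{1-2H}$. Then $\hat h_0=\beta|t|^{2H-2}$ and $h_1=h_0/(1+x^2)$. Apply Parseval's identity to $h_1+h_0$ and $h_1-h_0$:
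$$\tau=\int\big(|r_1|^2-\hat h_0^2\big)dt=-2\pi\int h_0^2\Big(\frac{x^2}{1+x^2}+\frac{x^2}{(1+x^2)^2}\Big)dx=2\kappa-\Sigma_{22}=(4H-1)\kappa .$$
Here we used (11) with $s=4-4H$, and (1).

For the critical value, let $H=\frac34-\epsilon$ with $\epsilon\downarrow0$. Since $\beta=1/\Gamma(2H-1)$,
$$F(H)=\Sigma_{11}-\frac{2\beta^2}{3-4H}=(1-2\epsilon)\Big(1+\frac1{\sin2\pi\epsilon}\Big)-\frac1{2\epsilon\,\Gamma(\frac12-2\epsilon)^2}\ \longrightarrow\ 1-\frac1\pi-\frac2\pi\frac{\Gamma'(1/2)}{\Gamma(1/2)} .$$
Finally $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma_E-2\log2$, and $2\beta^2=2/\pi$ at $H=\frac34$. This gives (2). ∎

Put $\varepsilon_T=b_T/\sqrt T$. For $H>\frac34$ we have $\operatorname{Var}(\beta\mathcal R)=\beta^2\iint_{[0,1]^2}|s-t|^{4H-4}ds\,dt=\nu$. Lemma 4 therefore gives
$$\operatorname{Cov}N_T-\operatorname{Cov}\mathcal L=\begin{cases}\begin{pmatrix}\nu T^{4H-3}&0\\0&0\end{pmatrix}+o(T^{-1/2}),&H<\frac34,\\[10pt] \begin{pmatrix}\tau\varepsilon_T^2&\Sigma_{12}\varepsilon_T\\ \Sigma_{12}\varepsilon_T&0\end{pmatrix}+O(T^{-1/2}),&H\ge\frac34.\end{cases}\tag{13}$$
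In particular $\|M_j\|_2\le C$. By hypercontractivity, every moment of $N_T$ is bounded in $T$.

## 6. The law of the numerator

The rates in the table can be written as
$$\delta_T=\begin{cases}\max(T^{4H-3},\,1/b_T),&H<\frac34,\\ \max(\varepsilon_T,\,1/b_T),&H\ge\frac34,\ \theta\ne0,\\ \max(\varepsilon_T^2,\,1/b_T),&H\ge\frac34,\ \theta=0.\end{cases}$$
Note that $T^{-1/2}=o(\delta_T)$ for $H>\frac58$, and that $\Sigma_{12}=0$ for $\theta=0$.

In every case the correction has the form
$$q=P(i\nabla)p+\operatorname{div}\big(y\,\ell(y)\,p\big),\qquad\ell=\lim_{T\to\infty}\ell_T/\delta_T,\tag{14}$$
for a polynomial $P$. When present in $q$, the terms $q_1,\dots,q_5$ contribute to $P(\xi)$ respectively
$$-\frac{4\pi^2i}3\int(\xi_1h_1+\xi_2h_2)^3dx,\qquad-\frac\nu2\xi_1^2,\qquad-\Sigma_{12}\xi_1\xi_2,\qquad-\frac\tau2\xi_1^2,\qquad0 .$$
The linear form $\ell$ is nonzero exactly when $q_1$ or $q_5$ is present.

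Let $\varphi_T=e^{\Lambda_T}$ and $\varphi=e^\Lambda$ be the characteristic functions of $N_T$ and $\mathcal L$. For smooth functions of $\xi\in\mathbb R^2$, write $F_T=O_*(a_T)$ if $F_T$ and each of its derivatives is bounded by $a_T$ times a polynomial in $|\xi|$ that does not depend on $T$. Write $o_*(\delta_T)$ if this holds with some $a_T=o(\delta_T)$.

**Lemma 5.** *We have $\Lambda=O_*(1)$ and $\Lambda_T=\Lambda+\delta_TP+o_*(\delta_T)$.*

*Proof.* Let $M=\xi_1M_1+\xi_2M_2$ have eigenvalues $\mu_k$. Then $\varphi_T(\xi)=\prod_ke^{-i\mu_k}(1-i\mu_k)^{-1}$. Use the identity
$$-\log(1-z)-z-\frac{z^2}2=\int_0^1\frac{s^2z^3}{1-sz}\,ds$$
with $z=i\mu_k$. It gives
$$\Lambda_T(\xi)=-\tfrac12\xi^\top(\operatorname{Cov}N_T)\xi+\Phi(M),\qquad \Phi(M)=-i\int_0^1s^2\operatorname{tr}(M^3U_s)\,ds,$$
where $U_s=(I-isM)^{-1}$. The quadratic term is described by (13), and it produces the quadratic part of $P$. It remains to treat $\Phi$.

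We have $\|U_s\|_\infty\le1$ and $\partial_{\xi_j}U_s=isU_sM_jU_s$. So each derivative of $\operatorname{tr}(M^3U_s)$ is a finite sum of traces, with coefficients polynomial in $s$ and $\xi$. Each trace is of a product of factors $M_1,M_2,U_s$ containing at least three factors $M_j$. Since $\|M_j\|_\infty\le\|M_j\|_2\le C$, Hölder's inequality gives
$$\Phi(M)=O_*\big(\max_j\|M_j\|_3^3\big).\tag{15}$$

*Case $H\le\frac58$.* From $U_s=I+isMU_s$,
$$\Phi(M)=-\tfrac i3\operatorname{tr}M^3+\int_0^1s^3\operatorname{tr}(M^4U_s)\,ds .$$
By the same argument, the integral is $O_*(\max_j\|M_j\|_\infty\max_j\|M_j\|_3^3)=O_*(T^{-3/4})$. By Lemma 3(iii), the first term is $T^{-1/2}$ times the cubic part of $P$, plus $o_*(T^{-1/2})$.

*Case $\frac58<H\le\frac34$.* Use (15) and Lemma 3. For $H<\frac34$ they give $\Phi(M)=O_*(T^{-1/2}\log T+T^{6H-9/2})$. For $H=\frac34$ they give $\Phi(M)=O_*((\log T)^{-3/2})$. Both are $o_*(\delta_T)$.

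*Case $H>\frac34$.* Put $M'=\xi_1M^\circ$. By Lemma 3(iv),
$$\Lambda(\xi)=-\tfrac12\xi^\top(\operatorname{Cov}\mathcal L)\xi+\Phi(M').$$
This is $O_*(1)$ by the proof of (15). (In the Gaussian cases $\Lambda$ is a polynomial.)

To compare the derivatives of $\Phi(M)$ and $\Phi(M')$, replace the factors of each product one at a time. For the resolvents use $U_s-U_s'=isU_s(M-M')U_s'$. Each resulting product contains a factor $M_1-M^\circ$ or $M_2$, of operator norm $O(T^{-1/2})$. It also contains at least two other factors of bounded Hilbert–Schmidt norm. Hence $\Phi(M)-\Phi(M')=O_*(T^{-1/2})=o_*(\delta_T)$. ∎

The decay bound in the next lemma is an elementary second-chaos analogue of the superconvergence of Herry, Malicet and Poly [13].

**Lemma 6.** *The density $p$ is a Schwartz function. For every $n$ there are $C_n,T_n$ such that*
$$|\varphi_T(\xi)|\le C_n(1+|\xi|)^{-n}\qquad(T\ge T_n).\tag{16}$$
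*For large $T$, $N_T$ has a density $p_T$, and*
$$\|p_T-p-\delta_TP(i\nabla)p\|_{L^1}=o(\delta_T).\tag{17}$$

*Proof.* For $H<\frac34$, the matrix $\Sigma$ is positive definite because $h_1$ and $h_2$ are linearly independent. For $H\ge\frac34$ we have $\beta>0$ and $\Sigma_{22}>0$. For $H>\frac34$, infinitely many $\mu_k^\circ$ are nonzero. So in all cases $\varphi$ decays faster than any power. Since $\Lambda=O_*(1)$, both $\varphi$ and $p$ are Schwartz functions.

Fix $n$. As $\varphi$ has no zeros, there is $t_0>1$ with $|\varphi(t_0v)|\le\frac12t_0^{-n}|\varphi(v)|$ for all unit vectors $v$. By Lemma 5, for large $T$ and all unit $v$,
$$|\varphi_T(t_0v)|\le t_0^{-n}|\varphi_T(v)| .$$
Let $\mu_k$ be the eigenvalues of $v_1M_1+v_2M_2$. The function $\log|\varphi_T(tv)|=-\frac12\sum_k\log(1+t^2\mu_k^2)$ is concave in $\log t$. Hence $|\varphi_T(tv)|\le t^{-n}$ for all $t\ge t_0$. This proves (16).

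Now write
$$\frac{\varphi_T-\varphi}{\delta_T}=\frac{\Lambda_T-\Lambda}{\delta_T}\int_0^1e^{s\Lambda_T+(1-s)\Lambda}ds .$$
By Lemma 5, the derivatives of this function of order at most two converge pointwise to those of $P\varphi$. They are bounded by a fixed polynomial times $\max(|\varphi_T|,|\varphi|)$. By (16) and dominated convergence, the convergence holds in the Sobolev space $W^{2,2}(\mathbb R^2)$. Since
$$\|u\|_{L^1}\le C\|(1+|y|^2)u\|_{L^2}\le C\|\hat u\|_{W^{2,2}},$$
we obtain (17). ∎

## 7. Proof of Theorem 1

Let $G_T(y)=y/(1+\ell_T(y))$. By (6), almost surely
$$E_T=G_T\big(N_T/(1+\eta_T)\big).\tag{18}$$
We first remove $\eta_T$.

**Lemma 7.** $d_{\rm TV}\big(N_T/(1+\eta_T),\,N_T\big)=O(T^{-3/4})$.

*Proof.* We condition on $Z_T=W(z_T)$, which determines $\eta_T$. Let $M=\xi_1M_1+\xi_2M_2$. Diagonalise the compression of $M$ to $z_T^\perp$, and call its eigenvalues $\mu'_k$. Conditionally on $Z_T$,
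$$Q(M)=\text{const}+\sum_k\Big(\mu_k'(|W_k|^2-1)+2\operatorname{Re}(c_kW_k)\Big).$$
Here the $W_k$ are independent standard complex Gaussians, and the square-summable coefficients $c_k$ depend on $Z_T$. The $k$-th term contributes to the conditional characteristic function a factor of modulus
$$\Big|\frac1{1-i\mu'_k}\exp\Big(-\frac{|c_k|^2}{1-i\mu_k'}\Big)\Big|\le\big(1+(\mu_k')^2\big)^{-1/2}.$$

By the min–max principle, the $k$-th largest positive eigenvalue of the compression is at least the $(k+1)$-th largest positive eigenvalue of $M$. The same holds for $-M$. So, compared with $|\varphi_T(\xi)|$, we lose at most two factors. By (16), for large $T$,
$$\big|\mathbb E[e^{i\xi\cdot N_T}\mid Z_T]\big|\le(1+\|M\|_\infty^2)\,|\varphi_T(\xi)|\le C(1+|\xi|)^{-4}.$$
Thus the conditional density $\tilde p$ of $N_T$ is bounded and Lipschitz, uniformly in $T$ and $Z_T$. For $L\ge1$ and $|\eta_T|\le\frac12$, it follows that
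$$\int_{|y|\le L}\big|(1+\eta_T)^2\tilde p((1+\eta_T)y)-\tilde p(y)\big|\,dy\le CL^3|\eta_T| .$$
The total variation distance is therefore at most
$$CL^3\,\mathbb E|\eta_T|+\mathbb P(|\eta_T|>\tfrac12)+\mathbb P(|N_T|>L/2)\le C(L^3/T+L^{-9}).$$
Take $L=T^{1/12}$. ∎

**Proof of (b).** By (18) and Lemma 7, $d_{\rm TV}(E_T,G_T(N_T))=o(\delta_T)$.

Off null sets, $G_T$ is a bijection with inverse $y\mapsto y/(1-\ell_T(y))$. It acts on densities by the $L^1$ isometry
$$(\mathcal G_Tu)(y)=|1-\ell_T(y)|^{-3}\,u\Big(\frac y{1-\ell_T(y)}\Big).$$
We claim that for every Schwartz function $u$,
$$\big\|\mathcal G_Tu-u-\operatorname{div}(y\,\ell_T(y)\,u)\big\|_{L^1}=O(\|\ell_T\|^2).\tag{19}$$

On the ball $|y|\le1/(2\|\ell_T\|)$, expand $s\mapsto(1-s)^{-3}u(y/(1-s))$ at $s=0$ and put $s=\ell_T(y)$. The first-order term is $\ell_T(y)(3u+y\cdot\nabla u)=\operatorname{div}(y\ell_Tu)$. For $|s|\le\frac12$ the second derivative is $O((1+|y|)^{-5})$. So the remainder integrates to $O(\|\ell_T\|^2)$.

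The complement of this ball has its $G_T$-preimage inside $\{|y|>1/(3\|\ell_T\|)\}$. By the rapid decay of $u$, each of the three terms in (19) has $L^1$ norm $O(\|\ell_T\|^2)$ on the complement. This proves (19).

Now apply $\mathcal G_T$ to (17), and use (19) for $u=p$ and for $u=P(i\nabla)p$. Since $\ell_T/\delta_T\to\ell$,
$$\mathcal G_Tp_T=p+\delta_T\big(P(i\nabla)p+\operatorname{div}(y\,\ell\,p)\big)+o(\delta_T)\quad\text{in }L^1 .$$
By (14), this is (b).

**Proof of (c).** The two limits follow from (b) and $\int q=0$. Both are positive if $q\not\equiv0$.

Suppose $\ell\ne0$. The polynomial $P$ has no terms of degree less than two, so integration by parts gives
$$\int\ell\,q\,dy=-\int\ell^2p\,dy<0 .$$

Suppose $\ell=0$. Then $q$ is $q_2$, $q_3$ or $q_4$, and its coefficient is nonzero:

* $\nu\neq0$ for $\frac58<H<\frac34$;
* $\Sigma_{12}\ne0$ for $H\ge\frac34$ and $\theta\ne0$, by (1);
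* $\tau\ne0$ for $H\ge\frac34$ and $\theta=0$, by (2).

Hence $\hat q=P\varphi\not\equiv0$.

**Proof of (a).** As in [1], we combine the Borel–Cantelli lemma with a continuity estimate. Let $0<\Delta=t-s\le1$. We have $D_t(x)-D_s(x)=e^{isx}D_\Delta(x)$ and $|e^{i\Delta x}-1|\le2|\Delta x|^{1/4}$. Also $\int|x|^{1/2}f<\infty$, because $H>\frac14$. Using (3), and (8) and (9) with $\Delta$ in place of $T$, we get
$$\|k_t-k_s\|_2+\|z_t-z_s\|_{L^2}\le C\Delta^{1/4}.$$
Hypercontractivity and Kolmogorov's criterion give continuous versions such that, for every $r\ge1$,
$$\sup_n\mathbb E\sup_{t\in[n,n+1]}\big(|X_t-X_n|+|Z_t|\big)^r<\infty .$$
All moments of $N_n$ are bounded as well. By Markov's inequality and the Borel–Cantelli lemma, $|N_T|+|Z_T|=o(T^\epsilon)$ almost surely for every $\epsilon>0$. Since $b_T$ grows at least like a positive power of $T$, we have $\ell_T(N_T)+\eta_T\to0$ almost surely. Now (a) follows from (6). ∎

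## 8. Proof of Theorem 2

Take $\theta=0$, so that $Z=(Y+iY')/\sqrt2$ with $Y'$ an independent copy of $Y$. Put $n_T=b_T\int_0^TY\delta B^1/(mT)$, and define $n_T'$ in the same way from $Y'$. The first coordinate of $N_T$ is $(n_T+n_T')/2$. Hence
$$\mathbb Ee^{i\xi n_T}=\exp\big(\tfrac12\Lambda_T(2\xi,0)\big).$$

Lemma 5 and (16) therefore carry over to $n_T$. The limit has characteristic function $\exp(\frac12\Lambda(2\xi,0))$ and a Schwartz density $p_0$. The polynomial is $P_0(\xi)=\frac12P(2\xi,0)$. The last paragraph of the proof of Lemma 6 then gives (17) for $n_T$, with $p_0$ and $P_0$.

The kernel identity behind (5) also gives
$$b_T(1-\hat\lambda_T)=\frac{n_T}{1+n_T/b_T+\eta_T},\qquad\eta_T=\frac{d_T-Y_T^2/2}{mT}.$$
Lemma 7 holds on conditioning on $Y_T$. The only change is that the Gaussian variables are real. For a real standard normal $G$ and real $\mu,b$,
$$|\mathbb Ee^{i\mu G^2+ibG}|\le(1+4\mu^2)^{-1/4}=|\mathbb Ee^{i\mu G^2}|,$$
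so the interlacing argument is unchanged. Formula (19) holds in dimension one, with Jacobian exponent $2$ in place of $3$.

Thus the law of $b_T(1-\hat\lambda_T)$ is within $o(\delta_T)$, in total variation, of the signed density $p_0+\delta_Tq_0$, where
$$q_0=P_0(i\partial)p_0+\big(y\,\ell(y,0)\,p_0\big)' .$$
If $\ell\ne0$, then $\ell(y,0)=y$ and $\int yq_0=-\int y^2p_0<0$. If $\ell=0$, then $P_0$ is $-\nu\xi^2$ or $-\tau\xi^2$, with a nonzero coefficient. In both cases $q_0\not\equiv0$, and the theorem follows. ∎
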